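\documentclass[12pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tree}{\mathfrak{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The complexity of relative decidability\\ up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theory $T$ is relatively decidable up to isomorphism if every countable model of $T$ has a copy whose elementary diagram is computable from $T$ and the atomic diagram of the given model. When no change of presentation is allowed, Harrison-Trainor and Tan characterized the complete theories with this property by a Borel condition involving model completeness. We show that up to isomorphism the property is $\boldsymbol{\Pi}^1_2$-complete, even for complete theories in a finite language. We also answer the isomorphism-invariant form of a question of Goncharov: the complete decidable theories all of whose computable models have decidable copies form a $\Sigma^1_1$-complete index set. Along the way we confirm a conjecture of Harrison-Trainor and Tan about finite languages.
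\end{abstract}

\section{Introduction}

A decision procedure for a structure answers questions about particular elements, and so it depends on how those elements are named. Take the linear order obtained from the rationals by replacing each point with a pair of adjacent points. It has computable presentations in which one cannot decide which elements are adjacent. The fault lies with those presentations. The theory of the order is decidable and $\aleph_0$-categorical, so there is another presentation in which every first-order question can be answered. In this paper we ask for which theories every presentation of every model can be repaired in this way.

More formally, we work with computable languages and with countable structures, presented on $\omega$. A structure is \emph{$X$-computable} if $X$ computes its atomic diagram, and \emph{$X$-decidable} if $X$ computes its elementary diagram. A theory $T$ is \emph{relatively decidable} if the elementary diagram of each of its models is computable from $T$ and the atomic diagram. This notion is due to Chubb, Miller, and Solomon \cite{CMS}, who proved that its uniform version is equivalent to model completeness. Harrison-Trainor and Tan \cite{HTT} proved that a complete theory $T$ is relatively decidable exactly when $T\cup\{\varphi(\bar c)\}$ is model complete for some formula $\varphi(\bar x)$ consistent with $T$. Thus relative decidability is a Borel property of complete theories. For arbitrary theories they showed that it is $\boldsymbol{\Pi}^1_1$-complete.

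We study the version in which the presentation may be changed.

\begin{definition}\label{def:main}
A theory $T$ is \emph{relatively decidable up to isomorphism} if every model $\mc A$ of $T$ with domain $\omega$ is isomorphic to a structure whose elementary diagram is computable from $T$ and the atomic diagram of $\mc A$. It is \emph{uniformly} so if one Turing functional produces such an elementary diagram for every $\mc A$.
\end{definition}

\noindent Equivalently, for each $X\geq_T T$, the models of $T$ with $X$-computable copies are the same as those with $X$-decidable copies. Every relatively decidable theory has this property, and so does every complete $\aleph_0$-categorical theory.

Definition \ref{def:main} quantifies universally over models and existentially over isomorphisms, so it is a $\boldsymbol{\Pi}^1_2$ condition. For relative decidability, completeness of the theory makes the quantifier over models disappear. Our main result is that here neither quantifier can be removed. We identify a complete theory with the set of its consequences.

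\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is a finite language $\mc L^*$ such that the set of complete $\mc L^*$-theories which are relatively decidable up to isomorphism is $\boldsymbol{\Pi}^1_2$-Wadge-complete. The same holds for the uniform notion.
\end{restatable}

\noindent So there is no characterization of these theories that is simpler in form than the definition. In particular there is no Borel, analytic, or coanalytic one.

Harrison-Trainor and Tan highlight a question of Goncharov, which asks for a characterization of the decidable theories whose computable models are all decidable. One can read ``decidable'' as a property of the given presentation, as they do, or of the isomorphism type. On the first reading, which we do not treat, the index set is hyperarithmetic. On the second we obtain a complete answer.

\begin{restatable}{theorem}{indextheorem}\label{thm:index}
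The index set of the complete decidable $\mc L^*$-theories all of whose computable models have decidable copies is $\Sigma^1_1$ $m$-complete.
\end{restatable}

Both theorems come from one construction, which also controls the oracles at which the property fails. For a decidable theory, the set of $X$ such that some $X$-computable model has no $X$-decidable copy is $\Pi^1_1$. Among upward closed sets, this is the only restriction.

\begin{restatable}{theorem}{degreetheorem}\label{thm:degrees}
Let $\mc W\subseteq 2^\omega$ be $\Pi^1_1$ and closed upwards under Turing reducibility. There is a complete decidable $\mc L^*$-theory which has an $X$-computable model with no $X$-decidable copy if and only if $X\in\mc W$.
\end{restatable}

\noindent For example, Kleene's $\mc O$ is a $\Pi^1_1$ singleton, so there is a complete decidable theory for which the failures occur exactly at the oracles computing $\mc O$.

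The closest earlier result is Harrison-Trainor's theorem \cite{HT} that the index set of the computable structures with a decidable copy is $\Sigma^1_1$-complete. That theorem concerns one structure at a time. To pass to theories, one must ensure in the positive case that \emph{every} model has a decidable copy, including the unintended models supplied by compactness and by omitting types. Our construction does this, and it gives another proof of Harrison-Trainor's theorem (see the end of Section \ref{sec:complete}). Lempp and Slaman \cite{LS} studied the different property that all countable models of a theory have decidable copies, and showed that it is $\Pi^1_1$-complete.

The outline is as follows. We build a theory with two distinguished elements, the \emph{roots}, and attach to them two structures which can be told apart in a decidable presentation but not in a computable one. If a model has an automorphism swapping the roots, then it does not matter which structure goes where, and a decidable copy may guess. We arrange that every model has such an automorphism, unless it contains a complete record of a well-founded tree. When a well-founded tree is available, we record it slowly while watching a potential decidable copy, and so learn enough about the isomorphism to defeat that copy.

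Two of the ideas are borrowed. Coding the paths through a tree as automorphisms of affine spaces over $\mathbb F_2$ comes from Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, and Turetsky \cite{DKLLMT} and Turetsky \cite{Turetsky}. Extending a structure only after an opponent has copied it goes back to Goncharov \cite{Goncharov} and is used in these papers and in \cite{HT}. What is new is the way the stages of such a construction are represented inside a complete first-order theory. A stage is recorded by realizing a non-isolated type, and each realization which could obstruct an automorphism brings with it the elements needed to define one. This is done in Section \ref{sec:swap}. Section \ref{sec:track} contains the diagonalization, and Section \ref{sec:complete} combines the two.

In Section \ref{sec:finite} we pass to a finite language, using a variant of an encoding of Hrushovski. The same encoding confirms the conjecture, made in \cite[Section 4]{HTT} following \cite{BHT}, that the $\boldsymbol{\Pi}^1_1$-completeness theorem there holds in a finite language.

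\begin{restatable}{theorem}{finitetheorem}\label{thm:finite}
The set of relatively decidable $\mc L^*$-theories is $\boldsymbol{\Pi}^1_1$-Wadge-complete.
\end{restatable}

The theories we construct have continuum many types, which leaves room for a positive result about tamer ones.

\begin{question}
What is the complexity of relative decidability up to isomorphism for complete $\omega$-stable theories?
\end{question}

\section{Swapping the roots}\label{sec:swap}

Fix a tree $R$ on $2\times\omega$, that is, a set of pairs $(\sigma,\rho)\in 2^{<\omega}\times\omega^{<\omega}$ with $|\sigma|=|\rho|$ which is closed under taking initial segments. For $f\in 2^\omega$ let
\[ R_f=\{\rho : (f\res|\rho|,\rho)\in R\}. \]
By a \emph{node} we mean an element of $\omega^{<\omega}$.

We first approximate $R_f$ by finite trees, adding some long dead ends. For $c\geq 1$ let $d_c$ be the node of length $c$ consisting of $c$ followed by zeros. For $\sigma\in 2^{<\omega}$ of length $s\geq 1$, let $K_\sigma$ consist of
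\begin{itemize}
\item all initial segments of $d_1,\ldots,d_s$, and
\item all nodes $\langle 0\rangle^\frown\rho$ such that $|\rho|\leq s-3$, every entry of $\rho$ is less than $s$, and $(\sigma\res|\rho|,\rho)\in R$.
\end{itemize}
This is a finite tree, and $K_\sigma\subseteq K_\tau$ whenever $\sigma\preceq\tau$. We will use the following description of its top two levels.
\begin{equation}\label{eq:top}
\parbox{0.85\textwidth}{If $|\sigma|=s$, then $d_s$ is the only node of $K_\sigma$ of length at least $s$. If $s\geq 2$, the nodes of length $s-1$ are $d_{s-1}$ and $d_s\res(s-1)$.}
\end{equation}
Let $K_f=\bigcup_{s\geq 1}K_{f\res s}$. It consists of the initial segments of all the $d_c$, together with a copy of $R_f$ above $\langle 0\rangle$. So $K_f$ is ill-founded if and only if $R_f$ is.

For $f\in 2^\omega$ and a set $E$ of nodes, we define a structure $\mc A(f,E)$. Its domain is the disjoint union of the following sets.
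\begin{itemize}
\item A set $I$ of \emph{indices}. Each index has a \emph{label}, which is a node, and a \emph{depth} in $\omega\cup\{\infty\}$. For every node $\rho$ and every $j\in\omega$ there are infinitely many indices with label $\rho$ and depth $j$. There is one index with label $\rho$ and depth $\infty$ if $\rho\in E$, and none otherwise.
\item The set $C$ of all $g\in 2^\omega$ which differ from $f$ in finitely many places.
\item A set $B=\{b_0,b_1\}$ of two \emph{roots}, and for each non-empty node $\nu$ a copy $B_\nu$ of $C\times\{0,1\}$. We call $g$ the \emph{owner} of $(g,j)\in B_\nu$.
\item For each non-empty $\sigma\in 2^{<\omega}$, the set $Y_\sigma$ of triples $y=(g,t,F)$ of the following kind. The \emph{owner} $g\in C$ extends $\sigma$. The \emph{token} $t$ is a set of indices containing exactly one index with each label in $K_\sigma$, and no others. Finally, $F$ is a finite set of indices whose labels have length $|\sigma|$.
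\item An infinite set $Z$, which will carry no structure until Section \ref{sec:complete}.
\end{itemize}
The language $\mc L_0$ is relational, with functions represented by their graphs, and does not depend on $R$. It has a separate symbol for each of the following:
\begin{enumerate}[label=(\alph*)]
\item each of the sets $I$, $C$, $B$, $B_\nu$, $Y_\sigma$, and $Z$;
\item the set of indices with label $\rho$, the set of indices with depth at least $k$, and the set of $g\in C$ extending $\sigma$;
\item the owner maps $B_\nu\to C$ and $Y_\sigma\to C$;
\item for each $\sigma$, the relation ``$i$ belongs to the token of $y$'' on $I\times Y_\sigma$;
\item for each $\sigma$, the operation
\[ i\cdot(g,t,F)=(g,t,F\mathbin{\triangle}\{i\}) \]
on $Y_\sigma$, defined for the indices $i$ whose labels have length $|\sigma|$;
\item for each $\sigma$ and each node $\nu$ with $|\nu|\leq|\sigma|$, a map $\beta_\nu$ on $Y_\sigma$. Let $j\in\{0,1\}$ be the parity of the number of $i\in F$ whose labels extend or equal $\nu$. Then $\beta_\nu(g,t,F)$ is $b_j$ if $\nu$ is empty, and is $(g,j)\in B_\nu$ otherwise;
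\item the set $Y_{\sigma,k}$ of those $(g,t,F)\in Y_\sigma$ such that all indices in $t\cup F$ have depth at least $k$.
\end{enumerate}
There are no symbols for the individual roots, for the second coordinate of $B_\nu$, or for membership in $F$. One should think of $Y_\sigma$ as a family of affine spaces over $\mathbb F_2$, one for each owner and token.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item All of the structures $\mc A(f,E)$ have the same theory $T_0$, and $T_0$ is uniformly computable from $R$.
\item The elementary diagram of $\mc A(f,E)$ is uniformly computable from $R\oplus f\oplus E$.
\item If $E\subseteq E'$ then $\mc A(f,E)\preceq\mc A(f,E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc L'$ be a finite sublanguage of $\mc L_0$. We may assume that it names each of the sets in (a) on which one of its symbols is interpreted. The definitions of the symbols of $\mc L'$ refer to finitely many properties of an index, each of the form ``its label is $\rho$'', ``its label has length $r$'', ``its label extends or equals $\nu$'', or ``its depth is at least $k$''. We can list these properties using $R$. A Boolean combination of them is satisfied either by no index or by infinitely many. We can decide which, and the answer does not depend on $E$. The same is true of the finitely many relevant properties ``$g$ extends $\sigma$'' of elements of $C$, independently of $f$.

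We can therefore effectively identify each of $I$ and $C$ with $\omega$, in such a way that each of these properties defines a union of residue classes. The elements lying in none of the sets named in $\mc L'$ form an infinite set with no structure. After these identifications, the $\mc L'$-reduct of $\mc A(f,E)$ is interpreted in the weak monadic second-order structure of $(\omega,+1)$, in which residue classes and the parity of a finite set are definable. The interpretation depends only on $\mc L'$ and $R$, and can be computed from them. The weak monadic theory of $(\omega,+1)$ is decidable \cite{Buchi}, and all numbers and finite sets are uniformly definable in it. This proves (1) and (2).

For (3), fix a formula and a tuple $\bar a$ in $\mc A(f,E)$. Choose $k$ larger than every depth mentioned in the formula. The two structures have the same indices of depth less than $k$, and for each label they both have infinitely many indices of depth at least $k$. So there is a label-preserving bijection between their indices which fixes the indices of depth less than $k$ and the finitely many indices involved in $\bar a$. It induces a bijection between the two structures which fixes $\bar a$ and preserves every symbol in the formula.
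\end{proof}

Now let $\mc M$ be any model of $T_0$. Each $g\in C^{\mc M}$ determines a sequence $f_g\in 2^\omega$ through the predicates in (b). The depth of an index of $\mc M$ is the supremum of the $k$ for which it satisfies the predicate ``depth at least $k$''. Let $E(\mc M)$ be the set of nodes which label an index of depth $\infty$. The model may have indices without a label, and elements in none of the sets in (a), but these will cause no trouble.

The next lemma is the reason for the definition of $\mc A(f,E)$. It applies to all models of $T_0$, although we make no attempt to classify them.

\begin{lemma}\label{lem:swap}
Let $\mc M\models T_0$. Suppose that for every $g\in C^{\mc M}$, either $K_{f_g}\not\subseteq E(\mc M)$ or $R_{f_g}$ is ill-founded. Then $\mc M$ has an automorphism which swaps the two roots.
\end{lemma}

\begin{proof}
The following facts are expressed by first-order sentences true in $\mc A(f,E)$, and so they hold in $\mc M$.
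\begin{enumerate}[label=(\roman*)]
\item There are two roots, and each $g\in C$ owns two elements of each $B_\nu$. The owner $g$ of any $y\in Y_\sigma$ satisfies $\sigma\prec f_g$, and the token of $y$ consists of one index with each label in $K_\sigma$.
\item The maps $y\mapsto i\cdot y$ are pairwise commuting involutions of $Y_\sigma$, and they preserve owners and tokens.
\item For non-empty $\nu$, $\beta_\nu(y)$ has the same owner as $y$. If $i$ has label $\rho$, where $|\rho|=|\sigma|$, then $\beta_\nu(i\cdot y)\neq\beta_\nu(y)$ if and only if $\nu\preceq\rho$.
\item If $y\in Y_{\sigma,k}$, then every index in the token of $y$ has depth at least $k$. If $i$ has depth at least $k$, then $y\mapsto i\cdot y$ preserves $Y_{\sigma,k}$.
\item For all $\rho$ and $k\in\omega$ there is an index with label $\rho$ and depth at least $k$.
\end{enumerate}

For each $g\in C^{\mc M}$ we choose $p_g\in\omega^\omega$ such that, for all $r\geq 1$,
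\begin{equation}\label{eq:path}
K_{f_g\res r}\subseteq E(\mc M)\quad\Longrightarrow\quad p_g\res r\in E(\mc M).
\end{equation}
The $r$ satisfying the left side form an initial segment of the positive integers. If all $r$ do, then $K_{f_g}\subseteq E(\mc M)$, so by hypothesis $K_{f_g}$ is ill-founded, and we let $p_g$ be a path through it. If there is a largest such $r$, say $s$, we let $p_g$ be any extension of $d_s$; all initial segments of $d_s$ lie in $K_{f_g\res s}$. If there is no such $r$, then $p_g$ can be arbitrary.

Define the depth of a token to be the least depth of its members. Suppose that $g$ and $t$ are the owner and token of some element of $Y_\sigma$. We choose an index $i(\sigma,g,t)$ with label $p_g\res|\sigma|$ whose depth is at least that of $t$. If $t$ has finite depth, this is possible by (v). If $t$ has depth $\infty$, then $K_\sigma\subseteq E(\mc M)$ by (i), and so it is possible by \eqref{eq:path}.

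Now define $\alpha\colon\mc M\to\mc M$ as follows. It swaps the roots. It swaps the two elements of $B_\nu$ owned by $g$ when $\nu\prec p_g$. If $y\in Y_\sigma$ has owner $g$ and token $t$, then
\[ \alpha(y)=i(\sigma,g,t)\cdot y. \]
All other elements are fixed.

By (i) and (ii), $\alpha$ is a bijection preserving the relations (a)--(d). Since $y$ and $i\cdot y$ have the same owner and token, $\alpha$ moves them by the same index, and so (ii) also shows that $\alpha$ preserves (e). By (iii), $\beta_\nu(\alpha(y))$ differs from $\beta_\nu(y)$ exactly when $\nu\prec p_g$, which is exactly when $\alpha$ moves $\beta_\nu(y)$. Thus $\alpha$ preserves (f). For (g), consider $y\in Y_\sigma$ with token $t$. If $k$ exceeds the depth of $t$, then neither $y$ nor $\alpha(y)$ is in $Y_{\sigma,k}$. Otherwise $i(\sigma,g,t)$ has depth at least $k$, and $y\in Y_{\sigma,k}$ if and only if $\alpha(y)\in Y_{\sigma,k}$. Both statements follow from (iv).
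\end{proof}

In particular, $\mc A(f,\varnothing)$ always has an automorphism swapping the roots.

\section{Tracking isomorphisms}\label{sec:track}

We now show that when $R_f$ is well-founded, we can build a model of $T_0$ whose roots can be identified, arithmetically, in a given decidable copy. The model will be a member of an elementary chain, and we will know which member only in the limit. The following standard kind of argument shows that this is enough.

\begin{lemma}\label{lem:chain}
Let $\mc A_1\preceq\mc A_2\preceq\cdots$ be an elementary chain of infinite structures with union $\mc A_\omega$. Suppose that $\mc A_\omega$ is $X$-decidable and that the domains of the $\mc A_r$ are uniformly $X$-computable. Let $s\in\{1,2,\ldots,\omega\}$. From a $\Sigma^0_2(X)$ index for $\{r<\omega : r\leq s\}$ we can compute an index for an $X$-decidable copy of $\mc A_s$. In this copy we can make $0$ and $1$ correspond to any two prescribed elements of $\mc A_1$.
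\end{lemma}

\begin{proof}
Take uniformly $X$-c.e.\ sets $W_r$ such that $r\leq s$ if and only if $W_r$ is finite. Let $s_n$ be the largest $r$ with $1\leq r\leq n+1$ such that none of $W_2,\ldots,W_r$ receives a new element at stage $n$. Then $\liminf_n s_n=s$.

At stage $n$ we will have an injection $h_n$ from a finite initial segment of $\omega$ into $\mc A_{s_n}$, and a finite part $\Delta_n$ of an elementary diagram which is true under $h_n$ and says that the elements of the domain are distinct. We begin by mapping $0$ and $1$ to the prescribed elements.

At stage $n+1$, keep those values of $h_n$ which lie in $\mc A_{s_{n+1}}$. Since $\mc A_{s_{n+1}}\preceq\mc A_\omega$, the remaining values can be replaced by elements of $\mc A_{s_{n+1}}$ so that $\Delta_n$ stays true. Search for such elements and make the replacement. Next extend the map so that its range includes every element of $\mc A_{s_{n+1}}$ with code at most $n$. This is $h_{n+1}$. Obtain $\Delta_{n+1}$ by adding the new inequalities and the truth values of the first $n$ formulas on all tuples from the domain.

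Whenever a value changes, the least $r$ for which it lies in $\mc A_r$ decreases. So the maps $h_n$ converge pointwise to an injection $h$, under which every $\Delta_n$ is true in $\mc A_\omega$. If $s$ is finite, then $s_n=s$ infinitely often, so the range of $h$ is contained in $\mc A_s$. For each finite $r\leq s$ we eventually have $s_n\geq r$. From then on values in $\mc A_r$ never change, and every element of $\mc A_r$ eventually becomes a value. So $h$ is onto $\mc A_s$, and $\bigcup_n\Delta_n$ is the elementary diagram of the required copy.
\end{proof}

For the rest of this section, fix $f\in 2^\omega$ and an oracle $X$ which computes $R$ and $f$. Let
\[ \mc A_r=\mc A(f,K_{f\res r})\quad (1\leq r<\omega),\qquad \mc A_\omega=\mc A(f,K_f). \]
By Lemma \ref{lem:basic}, this chain satisfies the hypotheses of Lemma \ref{lem:chain}.

\begin{lemma}\label{lem:track}
To each index for a partial $X$-computable function $\Phi$ we can assign $s\in\{1,2,\ldots,\omega\}$, $a\in\omega$, and $m\in\{0,1\}$ so that:
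\begin{enumerate}
\item $\{r<\omega: r\leq s\}$ is $\Sigma^0_2(X)$, and $a$ and $m$ are computable from $X'''$, uniformly in the index;
\item if $R_f$ is well-founded, $\Phi$ is the characteristic function of the elementary diagram of an $\mc L_0$-structure $\mc B$ with domain contained in $\omega$, and $h\colon\mc B\to\mc A_s$ is an isomorphism, then $h(a)=b_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a model of $T_0$ in which exactly one $g\in C$ has $f_g=f$. Each $\mc A_s$ is such a model. For $r\geq 1$, a \emph{mark of level $r$} is an element with owner $g$ which lies in $Y_{f\res r,k}$ for every $k$. If $y$ and $y'$ are marks of levels $r$ and $r'$, let
\[ \delta(y,y')=\{\nu : |\nu|\leq\min(r,r')\text{ and }\beta_\nu(y)\neq\beta_\nu(y')\}. \]
Isomorphisms preserve marks, levels, and $\delta$.

We describe the marks of $\mc A_s$. There are none of level $r>s$, since there is no index with label $d_r$ and depth $\infty$. For finite $r\leq s$ there is exactly one token of depth $\infty$ for $Y_{f\res r}$. So we may identify the marks of level $r$ with the finite sets of nodes of length $r$ in $K_{f\res s}$, or in $K_f$ if $s=\omega$. In particular, $\mc A_s$ has finitely many marks when $s$ is finite. If $F$ and $F'$ both have level $r$, then the nodes of length $r$ in $\delta(F,F')$ are those in $F\mathbin{\triangle}F'$. If $F$ has level $r+1$ and $F'$ has level $r$, then $\delta(F,F')$ is empty if and only if $F'=\pi(F)$, where
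\[ \pi(F)=\{\rho : \rho\text{ has an odd number of children in }F\}. \]

We now run an $X'$-computable procedure which treats $\Phi$ as the elementary diagram of a structure $\mc B$. Each test in the procedure is made by asking $\Sigma^0_1(X)$ and $\Pi^0_1(X)$ questions about the values of $\Phi$. If $\Phi$ is not an elementary diagram then the answers mean nothing, but the procedure is still well defined.

First search for $g\in C^{\mc B}$ with $f_g=f$. If it is found, we can decide which elements are marks and find their levels. Let $D_n$ be the set of marks of $\mc B$ less than $n$. Say that $D_n$ is \emph{$r$-correct} if there is a bijection from $D_n$ to the set of marks of $\mc A_r$ which preserves levels and $\delta$. There are finitely many bijections to try, so $X'$ can decide this. Starting from $n_0=0$, let $n_r$ be the least $n>n_{r-1}$ such that $D_n$ is $r$-correct. Let $s$ be the least $r\geq 1$ for which $n_r$ is never found, and let $s=\omega$ if all are found. Then $\{r : r\leq s\}$ is uniformly c.e.\ in $X'$.

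\begin{claim}
If $\Phi$ is the elementary diagram of a structure $\mc B\cong\mc A_s$, then $s=\omega$.
\end{claim}

\begin{proof}
Suppose that $s$ is finite. The element $g$ is found, and for all large $n$ the set $D_n$ contains all of the finitely many marks of $\mc B$. It is then $s$-correct, so $n_s$ is found. This contradicts the definition of $s$.
\end{proof}

Write $D^r$ for $D_{n_r}$, so that $D^1\subseteq D^2\subseteq\cdots$. By \eqref{eq:top}, $D^r$ has exactly two marks of level $r$, and $\delta$ of this pair is the set of initial segments of $d_r$.

\begin{claim}
Suppose that $\Phi$ is an elementary diagram and $n_{r+1}$ is found. Then there are a mark $y\in D^{r+1}$ of level $r+1$ and a mark $y'\in D^r$ of level $r$ with $\delta(y,y')=\varnothing$.
\end{claim}

\begin{proof}
Use $(r+1)$-correctness to identify $D^{r+1}$ with the set of marks of $\mc A_{r+1}$, and put $d'=d_{r+1}\res r$. By \eqref{eq:top}, the marks of level $r$ are the four subsets of $\{d_r,d'\}$. Those of level $r+1$ are $\varnothing$ and $\{d_{r+1}\}$, whose images under $\pi$ are $\varnothing$ and $\{d'\}$. The two marks of level $r$ which were already in $D^r$ have symmetric difference $\{d_r\}$. One of them therefore omits $d_r$, and so is equal to $\varnothing$ or $\{d'\}$.
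\end{proof}

Let $y_1$ be the least mark in $D^1$. For $r\geq 1$, let $y_{r+1}$ be the least $y$ as in the claim, and put
\[ \varepsilon_r=\begin{cases}0&\text{if }\delta(y_{r+1},y_r)=\varnothing,\\ 1&\text{otherwise.}\end{cases} \]
These sequences are partial $X'$-computable. So $X'''$ can decide whether they are total with only finitely many $\varepsilon_r$ equal to $1$. If they are, let $m$ be the parity of $\sum_r\varepsilon_r$, and let $a$ be the value which $\Phi$ gives for $\beta_\varnothing(y_1)$. If they are not, or if $\Phi$ gives no such value, let $a=m=0$. This establishes (1).

For (2), let $h\colon\mc B\to\mc A_s$ be an isomorphism. By the two claims, $s=\omega$ and all of the $y_r$ are defined. Let $F_r=h(y_r)$, a finite set of nodes of length $r$ in $K_f$. The mark $y_{r+1}$ has empty $\delta$ with one of the two marks of level $r$ in $D^r$, and $h$ sends these to $F_r$ and $F_r\mathbin{\triangle}\{d_r\}$. Hence
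\begin{equation}\label{eq:flow}
\pi(F_{r+1})=\begin{cases}F_r&\text{if }\varepsilon_r=0,\\ F_r\mathbin{\triangle}\{d_r\}&\text{if }\varepsilon_r=1.\end{cases}
\end{equation}

\begin{claim}
If $R_f$ is well-founded, then $F_1=\{\langle c\rangle : c\geq 1\text{ and }\varepsilon_c=1\}$.
\end{claim}

\begin{proof}
No $d_r$ begins with $0$. So by \eqref{eq:flow}, each node of $F_r$ which begins with $0$ has a child in $F_{r+1}$. If $\langle 0\rangle$ were in $F_1$, we would obtain a path through $R_f$.

Now let $c\geq 1$. The node $d_c$ has no children in $K_f$, so it is not in $\pi(F_{c+1})$. By \eqref{eq:flow}, $d_c\in F_c$ if and only if $\varepsilon_c=1$. For $1\leq r<c$, the node $d_c\res r$ is different from $d_r$, and its only child in $K_f$ is $d_c\res(r+1)$. So $d_c\res r\in F_r$ if and only if $d_c\res(r+1)\in F_{r+1}$. It follows that $\langle c\rangle\in F_1$ if and only if $\varepsilon_c=1$.
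\end{proof}

Since $F_1$ is finite, only finitely many $\varepsilon_c$ are equal to $1$. Thus $a=\beta_\varnothing(y_1)$, $m$ is the parity of $|F_1|$, and $h(a)=\beta_\varnothing(F_1)=b_m$.
\end{proof}

\section{Complete theories}\label{sec:complete}

We next attach two structures to the roots. We use the back-and-forth trees of Hirschfeldt and White \cite{HW}, viewed as directed graphs. The tree $\tree^\forall_1$ is a single vertex, and $\tree^\exists_1$ is a root with infinitely many leaves. The root of $\tree^\forall_{n+1}$ has infinitely many children, each carrying a copy of $\tree^\exists_n$. The root of $\tree^\exists_{n+1}$ has infinitely many children carrying $\tree^\exists_n$ and infinitely many carrying $\tree^\forall_n$. By induction, $\tree^\exists_n\not\cong\tree^\forall_n$.

\begin{lemma}\label{lem:trees}
If $S$ is $\Sigma^0_n(X)$, then there is a uniformly $X$-computable sequence of trees whose $e$th member is isomorphic to $\tree^\exists_n$ if $e\in S$ and to $\tree^\forall_n$ otherwise.
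\end{lemma}

\begin{proof}
We allow $X$-c.e.\ domains; for $n\geq 2$ the trees are infinite and can be transferred to $\omega$. For $n=1$, start adding leaves when $e$ enters $S$. For $n+1$, choose a $\Sigma^0_n(X)$ set $S'$ such that $e\in S$ if and only if $\langle e,x\rangle\notin S'$ for some $x$. Attach to a new root infinitely many copies of $\tree^\exists_n$ and, for each $x$, infinitely many copies of the tree for $\langle e,x\rangle$ and $S'$.
\end{proof}

Let $\mc F$ be the disjoint union of $\tree^\exists_4$ and $\tree^\forall_4$. Its automorphism group has finitely many orbits on tuples of each length, so $\mc F$ is $\aleph_0$-categorical and some formula $\theta(x)$ defines the root of $\tree^\exists_4$. Also, $\mc F$ has a decidable presentation, because it can be defined in Presburger arithmetic using sequences of bounded length. Fix one.

For $e\in\omega$ take a separate copy of $\mc L_0$, together with a unary predicate $U_e$. Let $\mc L_1$ be the union of these languages. Let $T_1$ be the theory of the disjoint union of models $\mc M_e\models T_0$, where $U_e$ names $\mc M_e$ and the $e$th copy of $\mc L_0$ is interpreted on it. We write $B^e$ and $Z^e$ for the sets $B$ and $Z$ of $\mc M_e$.

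We will use the Feferman--Vaught theorem \cite{FV} in the following form. The theory of a finite disjoint union, with the parts named, depends only on the theories of the parts, and its elementary diagram is uniformly computable from theirs. An $\mc L_1$-formula mentions only finitely many components, and the others then form an infinite set with no structure. So $T_1$ does not depend on the choice of the $\mc M_e$, and the disjoint union of a uniformly $X$-decidable sequence of models of $T_0$ is an $X$-decidable model of $T_1$. An arbitrary model of $T_1$ consists of a model of $T_0$ on each $U_e$, and possibly some further elements with no structure.

Let $\mc L$ be obtained from $\mc L_1$ by adding a relation symbol for each $\mc L_1$-formula with at least one free variable, and a binary relation symbol $H_e$ for each $e$. Given a countable $\mc M\models T_1$ and a sequence $\bar c=(c_e)_{e\in\omega}$ with $c_e\in B^e$, we expand $\mc M$ to an $\mc L$-structure $\mc M[\bar c]$. The symbol for an $\mc L_1$-formula is interpreted by that formula. The relation $H_e$ makes $B^e\cup Z^e$ into a copy of $\mc F$, in which $c_e$ is the root of $\tree^\exists_4$ and the other element of $B^e$ is the root of $\tree^\forall_4$. Every permutation of $Z^e$ is an automorphism of $\mc M$, so this determines $\mc M[\bar c]$ up to isomorphism.

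\begin{lemma}\label{lem:glue}
From $\bar c$ and the elementary diagram of $\mc M$ we can uniformly compute the elementary diagram of a presentation of $\mc M[\bar c]$. All of the structures $\mc M[\bar c]$ have the same theory $T_R$, which is uniformly computable from $R$. Every countable model of $T_R$ has the form $\mc M[\bar c]$.
\end{lemma}

\begin{proof}
Define $H_e$ by effectively matching $Z^e$ with the non-root vertices of our decidable presentation of $\mc F$. After we replace the symbols for $\mc L_1$-formulas by their definitions, a given formula mentions only symbols of $\mc L_1$ and $H_0,\ldots,H_n$, for some $n$. The reduct to these symbols is obtained from the disjoint union of $\mc M\setminus(Z^0\cup\cdots\cup Z^n)$ and $n+1$ copies of $\mc F$ by identifying the roots of the $e$th copy with the elements of $B^e$. It is therefore interpreted in that union with parameters $c_0,\ldots,c_n$. The Feferman--Vaught theorem gives the first assertion. It also shows that the theory of this reduct depends only on the type of $(c_0,\ldots,c_n)$ in $\mc M$.

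That type does not depend on the choices made. Indeed, in the model of $T_1$ all of whose components are $\mc A(0^\omega,\varnothing)$, Lemma \ref{lem:swap} lets us swap the roots of each component independently. So $B^0\times\cdots\times B^n$ isolates a complete type of $T_1$. The same model is uniformly $R$-decidable, so $T_R$ is uniformly computable from $R$. The last assertion holds because $\mc F$ is $\aleph_0$-categorical.
\end{proof}

We can now prove the main technical result, for the moment in the infinite language $\mc L$.

\begin{theorem}\label{thm:technical}
Let $R$ be a tree on $2\times\omega$.
\begin{enumerate}
\item There is a Turing functional, not depending on $R$, which takes the atomic diagram of a model $\mc N\models T_R$ to the elementary diagram of a model $\mc N'\models T_R$. If $R_f$ is ill-founded for every $f$ computable from the atomic diagram of $\mc N$, then $\mc N'\cong\mc N$.
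\item If $X$ computes $R$ and some $f$ for which $R_f$ is well-founded, then $T_R$ has an $X$-computable model with no $X$-decidable copy.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), write $\mc N=\mc M[\bar c]$. The atomic diagram of $\mc N$ computes the elementary diagram of $\mc M$, because $\mc L$ has symbols for the $\mc L_1$-formulas. It need not compute $\bar c$, so we guess. Let $c'_e$ be the smaller of the two elements of $B^e$, and let $\mc N'=\mc M[\bar c']$. Lemma \ref{lem:glue} gives the functional.

For every element $g$ of the set $C$ of any component, $f_g$ is computable from the atomic diagram of $\mc N$. So under the stated hypothesis, Lemma \ref{lem:swap} applies to every component. Swapping the roots in exactly those components with $c'_e\neq c_e$, we obtain an automorphism of $\mc M$ taking $\bar c$ to $\bar c'$. Hence $\mc N\cong\mc N'$.

For (2), let $\Phi_e$ be the $e$th partial $X$-computable function, which we regard as an attempt at the elementary diagram of an $\mc L$-structure. By relativizing formulas to $U_e$, we obtain an attempt at the elementary diagram of the $e$th component of that structure. Let $s_e$, $a_e$, and $m_e$ be the values which Lemma \ref{lem:track} assigns to this attempt.

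By Lemma \ref{lem:chain}, there is a uniformly $X$-decidable sequence of structures $\mc M_e\cong\mc A_{s_e}$ in which we know the elements $b^e_0$ and $b^e_1$ corresponding to $b_0$ and $b_1$. Their disjoint union $\mc M$ is an $X$-decidable model of $T_1$. Let $\theta_e(x)$ say that $x$ satisfies $\theta$ in the graph $(B^e\cup Z^e,H_e)$, and define
\[ u(e)=\begin{cases}1-m_e&\text{if $\Phi_e$ declares $\theta_e(a_e)$ to be true,}\\ m_e&\text{otherwise.}\end{cases} \]
Put $c_e=b^e_{u(e)}$ and $\mc N=\mc M[\bar c]$.

The function $u$ is computable from $X'''$, so for $j=0,1$ the set $\{e : u(e)=j\}$ is $\Sigma^0_4(X)$. Apply Lemma \ref{lem:trees} to this set, and attach the $e$th resulting tree at $b^e_j$. Using $Z^e$ for the other vertices of these two trees, we obtain the relations $H_e$ uniformly computably in $X$. All other symbols of $\mc L$ are given by the elementary diagram of $\mc M$. So $\mc N$ has an $X$-computable presentation.

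Suppose that $\mc N$ had an $X$-decidable copy. Let $\Phi_e$ be its elementary diagram, and let $h$ be an isomorphism from it to $\mc N$. Then $h$ restricts to an isomorphism between the $e$th components, and so $h(a_e)=b^e_{m_e}$ by Lemma \ref{lem:track}. But $u(e)$ was chosen so that $\theta_e(a_e)$ holds in the copy if and only if $\theta_e(b^e_{m_e})$ fails in $\mc N$. This is a contradiction.
\end{proof}

The model in (2) is built uniformly from $R$ and $f$, and well-foundedness is used only in the last paragraph of the proof. Given a computable tree $S\subseteq\omega^{<\omega}$, take $f=0^\omega$ and
\begin{equation}\label{eq:constant}
R=\{(\sigma,\rho) : \rho\in S\text{ and }|\sigma|=|\rho|\}.
\end{equation}
We obtain, uniformly in $S$, a computable structure which has a decidable copy if and only if $S$ is ill-founded. This recovers the theorem of \cite{HT} mentioned in the introduction.

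\section{Finite languages}\label{sec:finite}

Hrushovski showed how to encode an infinite relational language into a finite one, by recording relations with generic cliques; see \cite{GJKMP} for an exposition. We use a version in which each new vertex is attached to a single element of the original structure. This ensures that the encoding is determined up to isomorphism over the original structure, so that no new models appear.

Let $\mc L^*$ consist of unary predicates $P$, $V_0$, $V_1$ and binary predicates $G$, $S$, $D$.

\begin{lemma}\label{lem:encode}
Let $\mc L$ be any computable relational language whose symbols have positive arity. There are a computable set $\Gamma$ of $\mc L^*$-sentences and an operation $\mc M\mapsto\mc M^*$, from countable $\mc L$-structures to countably infinite $\mc L^*$-structures, with the following properties.
\begin{enumerate}
\item $\mc M$ is defined in $\mc M^*$ on the set $P$. Its relations and their complements are given by existential formulas which can be found effectively and do not depend on $\mc M$.
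\item Up to isomorphism, the countable models of $\Gamma$ are exactly the structures $\mc M^*$. Moreover, $\mc M\cong\mc N$ if and only if $\mc M^*\cong\mc N^*$.
\item From the atomic diagram of $\mc M$ we can uniformly compute a presentation of $\mc M^*$, together with the inclusion of $\mc M$.
\item The elementary diagram of a model of $\Gamma$ is uniformly computable from its atomic diagram and the elementary diagram of the $\mc L$-structure defined on $P$. Each $\mc L^*$-sentence is effectively equivalent, modulo $\Gamma$, to the translation of an $\mc L$-sentence.
\end{enumerate}
\end{lemma}

\begin{proof}
List the symbols of $\mc L$ and their negations as $\lambda_0,\lambda_1,\ldots$. Choose a computable sequence $\ell_0<\ell_1<\cdots$ with $\ell_n$ at least the arity of $\lambda_n$.

A \emph{graph over $\mc M$} is a set $Q$, disjoint from $\mc M$, with a function $G\colon Q\to\mc M$, a symmetric irreflexive relation $S$, a relation $D\subseteq S$, and subsets $V_0$ and $V_1$. A \emph{code} is a tuple $(q_1,\ldots,q_\ell)$ of pairwise $S$-adjacent vertices such that $V_0(q_1)$, $V_1(q_\ell)$, and $D(q_j,q_{j+1})$ for all $j<\ell$. If $\ell=\ell_n$ and $\lambda_n$ has arity $k$, we say that the code \emph{asserts} $\lambda_n(G(q_1),\ldots,G(q_k))$. The graph is \emph{sound} if every statement asserted by a code is true in $\mc M$.

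Subgraphs of sound graphs are sound. Since a code is an $S$-clique, a free amalgam of sound graphs is sound. So there is a countable sound graph $Q$ over $\mc M$ with the \emph{extension property}: every sound one-vertex extension of a finite subgraph of $Q$ is realized in $Q$, with the prescribed value of $G$. A back-and-forth argument shows that $Q$ is unique up to an isomorphism fixing $\mc M$ pointwise. Let $\mc M^*=\mc M\cup Q$, with $P$ naming $\mc M$. Soundness of a finite graph can be decided from the atomic diagram of $\mc M$, so we can build $Q$ effectively, one vertex at a time. This gives (3).

Suppose that $\mc M\models\lambda_n(\bar a)$. Take an $S$-clique $q_1,\ldots,q_{\ell_n}$ whose first vertices are sent to $\bar a$ by $G$. Let $D$ hold only of the pairs $(q_j,q_{j+1})$, let $V_0=\{q_1\}$, and let $V_1=\{q_{\ell_n}\}$. This graph has just one code, so it is sound and embeds in $Q$. Therefore $\lambda_n(\bar a)$ is true if and only if some code in $\mc M^*$ asserts it. This gives (1), and with it a translation of $\mc L$-formulas into $\mc L^*$-formulas.

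Let $\Gamma$ say that $P$ is non-empty, that its complement is a graph over it, and that for every symbol of $\mc L$ and tuple from $P$, exactly one of the corresponding atomic statement and its negation is asserted by a code. These axioms define an $\mc L$-structure on $P$ over which the graph is sound. Let $\Gamma$ also include the extension property. This is a computable scheme, because the soundness of a given finite graph is a quantifier-free $\mc L$-condition on the values of $G$. Now (2) follows from the uniqueness of $Q$ and from (1).

For (4), write $\hat x$ for $x$ if $P(x)$ holds and for $G(x)$ otherwise. We show that modulo $\Gamma$ every formula is effectively equivalent to a Boolean combination of quantifier-free $\mc L^*$-formulas and translations of $\mc L$-formulas in the terms $\hat x$. By induction it suffices to treat
\[ \exists y\,\bigl(\gamma(\bar x,y)\wedge\psi(\hat x_1,\ldots,\hat x_n,\hat y)\bigr). \]
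Here $\psi$ is an $\mc L$-formula, and $\gamma$ consistently specifies which variables lie in $P$ and completely describes $=$, $S$, $D$, $V_0$, and $V_1$ on the others. (Equalities between elements of $P$, and statements about $G$, can be absorbed into $\psi$.) Let $\gamma_0(\bar x)$ be the part of $\gamma$ not involving $y$. If $\gamma$ puts $y$ in $P$, the formula is equivalent to $\gamma_0\wedge\exists w\,\psi(\hat x_1,\ldots,\hat x_n,w)$. If $\gamma$ makes $y$ equal to some $x_j$ outside $P$, we substitute $x_j$ for $y$. Otherwise, the extension property shows that the formula is equivalent to
\[ \gamma_0(\bar x)\wedge\exists w\,\bigl(\psi(\hat x_1,\ldots,\hat x_n,w)\wedge\chi(\hat x_1,\ldots,\hat x_n,w)\bigr), \]
where the $\mc L$-formula $\chi$ says that the graph described by $\gamma$ is sound when $G(y)=w$.
\end{proof}

For an $\mc L$-theory $T$, let $T^*$ consist of $\Gamma$ and the translations of the sentences of $T$. By (4), $T^*$ is complete if $T$ is, and the consequences of $T^*$ are uniformly computable from those of $T$. By (1)--(4), a model $\mc M$ has an $X$-computable copy if and only if $\mc M^*$ does, and likewise for $X$-decidable copies. All of these conversions are uniform. Hence:
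\begin{quote}
Theorem \ref{thm:technical} remains true with the complete $\mc L^*$-theory $T_R^*$ in place of $T_R$, and $T_R^*$ is uniformly computable from $R$.
\end{quote}
We now prove the theorems stated in the introduction.

\maintheorem*

\begin{proof}
Being a complete theory is a Borel condition, as is being a model of a given theory. For fixed $T$, $\mc A$, and Turing functional, the statement that the functional produces the elementary diagram of a copy of $\mc A$ is $\Sigma^1_1$. Since $\boldsymbol{\Sigma}^1_1$ and $\boldsymbol{\Pi}^1_2$ are closed under number quantifiers, both sets are $\boldsymbol{\Pi}^1_2$.

Let $\mc X\subseteq\omega^\omega$ be $\boldsymbol{\Pi}^1_2$. By the normal form for analytic sets, there is a continuous map $x\mapsto R^x$ into trees on $2\times\omega$ such that
\[ x\in\mc X\quad\Longleftrightarrow\quad R^x_f\text{ is ill-founded for every }f\in 2^\omega. \]
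The map $x\mapsto T^*_{R^x}$ is continuous. If $x\in\mc X$, then by Theorem \ref{thm:technical}(1) this theory is uniformly relatively decidable up to isomorphism. If $x\notin\mc X$, choose $f$ with $R^x_f$ well-founded and let $X=R^x\oplus f$. Then $X$ computes $T^*_{R^x}$, and by Theorem \ref{thm:technical}(2) some $X$-computable model has no $X$-decidable copy. So the theory is not relatively decidable up to isomorphism.
\end{proof}

\indextheorem*

\begin{proof}
It is a hyperarithmetic condition that a given index codes a computable model of a given decidable theory, and it is a $\Sigma^1_1$ condition that this model has a decidable copy. So the index set is $\Sigma^1_1$. Given a computable tree $S$, define $R$ by \eqref{eq:constant}, so that $R_f=S$ for every $f$. From an index for $S$ we can compute one for the complete decidable theory $T_R^*$. By Theorem \ref{thm:technical}, all computable models of $T_R^*$ have decidable copies if and only if $S$ is ill-founded.
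\end{proof}

\degreetheorem*

\begin{proof}
Choose a computable $R$ such that $f\in\mc W$ if and only if $R_f$ is well-founded. By Theorem \ref{thm:technical}, $T_R^*$ has an $X$-computable model with no $X$-decidable copy if and only if $X$ computes a member of $\mc W$. As $\mc W$ is closed upwards, this says that $X\in\mc W$.
\end{proof}

\finitetheorem*

\begin{proof}
The set is $\boldsymbol{\Pi}^1_1$ by its definition. By \cite{HTT}, there is a computable language $\mc L$ for which the set of relatively decidable $\mc L$-theories is $\boldsymbol{\Pi}^1_1$-Wadge-complete. Replacing functions by their graphs, we may assume that $\mc L$ is as in Lemma \ref{lem:encode}. The map $T\mapsto T^*$ is continuous and preserves Turing degree. This is so whether theories are given by axioms (taking the translated sentences to be syntactically distinct from those of $\Gamma$) or are closed under consequence. It remains to check that $T$ is relatively decidable if and only if $T^*$ is.

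Suppose that $T$ is relatively decidable, and let $\mc N\models T^*$. By Lemma \ref{lem:encode}(1), the atomic diagram of $\mc N$ computes the atomic diagram of the model $\mc M\models T$ defined on $P$. Together with $T$, it then computes the elementary diagram of $\mc M$; if $\mc M$ is finite this is automatic. By Lemma \ref{lem:encode}(4), it computes the elementary diagram of $\mc N$.

Conversely, suppose that $T^*$ is relatively decidable, and let $\mc M\models T$. By Lemma \ref{lem:encode}(3), the atomic diagram of $\mc M$ computes a presentation of $\mc M^*$ and the inclusion of $\mc M$ in it. Together with $T$, it therefore computes the elementary diagram of $\mc M^*$, and hence that of $\mc M$.
\end{proof}

\end{document}
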